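\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\title[Spreading of a positive vortex patch]{Unbounded spreading of a positive vortex patch outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an ideal fluid outside a smooth planar obstacle, with non-negative, bounded and compactly supported vorticity. Outside a generic obstacle, for instance any non-circular ellipse, we construct a vortex patch whose diameter grows like $t^{1/4}$. If the obstacle has a suitable cavity, we construct one whose diameter grows like $t^{1/3}$. Hence positive vorticity need not remain bounded in an exterior domain, and the $t^{1/4}$ confinement bound of the whole plane is false there.
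\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:1}

The subject of this paper is the distance that a vorticity of one sign can travel in an ideal fluid moving around a fixed obstacle. Upper bounds have been available for thirty years. Our aim is to give lower bounds.

We identify $\bb R^2$ with $\bb C$, write $B_\rho=\{|x|<\rho\}$ and $B=B_1$, and set $\nabla^\perp=(\partial_2,-\partial_1)$. The fluid fills the exterior $\Omega$ of a smooth Jordan curve. After a translation and a dilation, the conformal map of $\Omega$ onto $\{|w|>1\}$ has the form
\[
T(x)=x+\frac{\tau}{x}+O(|x|^{-2})\,,\qquad \tau\in\bb C\,.
\]
The Euler equations, with velocity tangent to $\partial\Omega$ and vanishing at infinity, read
\begin{equation}
\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0\,,\qquad u=\nabla^\perp\psi\,,\qquad \psi(x)=\int\!\rmd y\,G(x,y)\,\omega(y)-\alpha g(x)\,,
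\end{equation}
where
\begin{equation}
\label{green}
G(x,y)=\frac1{2\pi}\log\frac{|1-T(x)\overline{T(y)}|}{|T(x)-T(y)|}\,,\qquad g(x)=\frac1{2\pi}\log|T(x)|\,.
\end{equation}
The constant $\alpha$ is the circulation at infinity. If $m=\int\omega$, the circulation around the obstacle is $\alpha-m$.

We use the standard facts of Yudovich's theory \cite{Yu,Ki,MP}. A bounded datum with compact support has a unique solution for all $t\in\bb R$. The vorticity is transported by area preserving homeomorphisms, and the energy
\[
E(\omega)=\frac12\iint\!\rmd x\,\rmd y\,G(x,y)\,\omega(x)\,\omega(y)-\alpha\int\!\rmd x\,g(x)\,\omega(x)
\]
is constant. If uniformly bounded data with a common compact support converge weakly-$*$, so do the solutions at each time.

Let $\omega\ge0$. In the whole plane, Marchioro \cite{Mar94} proved that the diameter of the support is $O(t^{1/3})$. This was improved to $O((t\log t)^{1/4})$ in \cite{ISG}, and recently to $O(t^{1/4})$ in \cite{CFW}. These proofs rest on the conservation of the center of vorticity and of the moment of inertia, both of which a general obstacle destroys. In exterior domains Marchioro \cite{Mar96} obtained every exponent larger than $1/2$, and the exponent $1/3$ outside a disk. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL} reached $t^{1/2}$, with a logarithmic gain for some values of $\alpha$, and $t^{1/4}$ for even data outside a disk. See \cite{BC} for a recent account.

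These results leave two questions open. Can the support really become unbounded? Is the gap between the exponents of the plane and of exterior domains only an artifact of the proofs? To our knowledge, no solution with non-negative vorticity and unbounded support was known in an exterior domain. In the plane, Fan, Guo and Luo \cite{FGL} found for each $N$ a patch, initially in the unit disk, whose diameter exceeds $N$ at some time, but the patch depends on $N$. Unbounded growth is known for vorticity of both signs \cite{ISG,Zb,DDMP}.

To state our answer, let $\Gamma(x)=-\frac1{2\pi}\log|x|$, let $\gamma(x,y)=G(x,y)-\Gamma(x-y)$, and let $\mc H(x)=\gamma(x,x)$ be the Robin function.

\begin{theorem}
\label{thm:1}
Assume one of the following.
\begin{itemize}
\item[(a)] $\tau\ne0$, $m>0$, and $\alpha=3m/4$.
\item[(b)] $\mc H$ has a non-degenerate local maximum at some $p\in\Omega$, $\alpha=\lambda m$ with $\lambda\in(0,1)$, and $m>0$ is small enough, depending on $\Omega$ and $\lambda$.
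\end{itemize}
Then there are a measurable set $D\Subset\Omega$ of area $m$, a unit vector $e$, and $C,K>0$ such that the solution to \eqref{euler} with datum $\one_D$ has the form $\one_{D_1(t)}+\one_{D_2(t)}$, where for all $t\ge0$:
\begin{itemize}
\item[(a)] $D_1(t)$ and $D_2(t)$ have area $m/2$ and lie within distance $C$ of the two points $\pm(m|\tau|t/\pi)^{1/4}e$;
\item[(b)] $D_1(t)$ has area $m-\alpha$ and lies within distance $C$ of $p$, while $D_2(t)$ has area $\alpha$ and lies within distance $C$ of $(Kt)^{1/3}e$.
\end{itemize}
In particular, the diameter of the support is $2(m|\tau|t/\pi)^{1/4}+O(1)$ in case (a), and $(Kt)^{1/3}+O(1)$ in case (b).
\end{theorem}

Obstacles with $\tau\ne0$ form an open and dense class, and horseshoe shaped obstacles satisfy the hypothesis in (b); see Appendix \ref{app:a}. The theorem answers both questions. It does not determine the optimal exponent for exterior domains, which is now known to lie in $[1/3,1/2]$, and it makes no claim on the regularity of $\partial D$.

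The mechanism is easily seen on point vortices. In case (a), two equal vortices on opposite sides of the obstacle would be at rest if the obstacle were a point. Its quadrupole field, of size $r^{-3}$ at distance $r$, drives them apart. In case (b), the vortex in the cavity cancels the circulation around the obstacle. What remains is a dipole field, of size $r^{-2}$, which expels the other vortex. The difficulty is to keep true patches from shedding filaments. The strain acting on them is not integrable in time, so the usual Gronwall estimate on their moments of inertia fails.

We follow the strategy by which Butt\`a and Marchioro \cite{BM}, building on \cite{BCM}, localize thin vortex rings in a non-Lipschitz field. The conservation of energy replaces the missing Gronwall estimate and bounds a moment of the vorticity. This bound is turned into a localization of the support, which in turn keeps the interaction between the vortices regular. In \cite{BM} the argument closes for a short time. To reach infinite times we apply it to the difference between the solution and a family of almost stationary patches, and we run it backward from a distant configuration. The moment is then bounded by a high power of $1/r$, which makes the iteration on the vorticity mass used in \cite{BM} unnecessary.

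Several tools are borrowed from elsewhere. Solving backward from infinity goes back to Merle \cite{Me}, and was applied to Euler vortices in \cite{DDMP}. The functional is of Arnold type, in the form used for patches in \cite{WP,Ta}; see \cite{Mey} for its use on long time scales. The stationary patch of case (b) is of the kind constructed in \cite{Tu,LWZ}, and the conformal description of patches follows \cite{Bu,LWZ}.

Section \ref{sec:2} introduces a finite dimensional reduced system and deduces Theorem \ref{thm:1} from a uniform result on finite time intervals. That result is proved in Section \ref{sec:3}. Section \ref{sec:4} discusses the hypotheses and what remains open. Appendix \ref{app:a} gives examples of obstacles, and Appendix \ref{app:b} contains two postponed proofs.

\section{Proof of the main result}
\label{sec:2}

\subsection{Preliminaries}

The two cases are treated together. We set $k=3$ in case (a) and $k=2$ in case (b). We denote by $m_j=\pi\eps_j^2$ the areas of $D_j$ given in Theorem \ref{thm:1}, and put $\eps=\eps_1$.

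By \eqref{green}, for $|y|$ large,
\[
G(x,y)=g(x)+\ell_1(x,y)\quad (x\text{ near }p)\,,\qquad \gamma(x,y)=g(x)+g(y)+\ell_2(x,y)\quad(|x|\text{ large})\,,
\]
where, with $X=T(x)$ and $Y=T(y)$,
\begin{align}
\label{l1}
2\pi\ell_1&=\log\Big|1-\frac1{\overline XY}\Big|-\log\Big|1-\frac XY\Big|=\Re\frac{X-1/\overline X}{y}+\cdots\,,\\
\label{l2}
2\pi\ell_2&=\log\Big|1-\frac1{\overline XY}\Big|-\log\Big|\frac{X-Y}{x-y}\Big|=\Re\Big(\frac\tau{xy}-\frac1{x\bar y}\Big)+\cdots\,.
\end{align}
Both functions are harmonic in each variable. They are real analytic in $(x,1/y)$ and in $(1/x,1/y)$ respectively, also at infinity, and the dots denote terms of higher degree in $1/y$, respectively in $(1/x,1/y)$.

We consider vorticities $\omega=\omega_1+\omega_2$, where $\omega_j$ is a patch of area $m_j$ in the disk $U_j$ of center $c_j$ and radius $4\eps_j$. The centers are as follows.
\begin{itemize}
\item[(a)] $c_1=z+\delta$ and $c_2=-z+\delta$. Both patches are called \emph{far}, and $q=(z,\delta)$.
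\item[(b)] $c_2=z$, and $c_1$ is close to $p$. The second patch is called \emph{far}, the first \emph{near}, and $q=z$.
\end{itemize}
We write $r=|z|$, and let $\mc T$ be the set of $q$ with $r\ge R_0$ and, in case (a), $|\delta|\le 3/r$. Here $R_0$ is large. Constants may depend on $\Omega,m,\alpha$ but, until the end of Section \ref{sec:3}, not on $R_0$. Terms written $O(\eps^n)$ in case (b) are uniform as $\eps\to0$.

In $U_j$ we have
\[
\psi=\Gamma*\omega_j+h_j\,,\qquad h_j=\sum_l\int\!\rmd y\,G_{jl}(\cdot,y)\,\omega_l(y)-\alpha g\,,
\]
with $G_{jj}=\gamma$ and $G_{12}=G_{21}=G$. The function $h_j$ is harmonic. Up to additive constants,
\begin{equation}
\label{h}
\begin{aligned}
&\text{(a)}\quad h_j=\Gamma*\omega_{3-j}+\frac m4\,g+\int\!\rmd y\,\ell_2(\cdot,y)\,\omega(y)\,;\\
&\text{(b)}\quad h_1=\int\!\rmd y\,[\gamma(\cdot,y)\,\omega_1(y)+\ell_1(\cdot,y)\,\omega_2(y)]\,,\\
&\phantom{\text{(b)}}\quad h_2=\int\!\rmd y\,[\ell_1(y,\cdot)\,\omega_1(y)+\ell_2(\cdot,y)\,\omega_2(y)]\,.
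\end{aligned}
\end{equation}
In particular, if the patch $j$ is far,
\begin{equation}
\label{reg}
|\nabla^2h_j(x)|+|\nabla_x\nabla_yG_{jl}(x,y)|\le Cr^{-2}\qquad\forall\,x\in U_j\quad\forall\,y\in U_l\,.
\end{equation}
Since $\nabla^\perp\Gamma$ is odd, the barycenter of $\omega_j$ has velocity
\begin{equation}
\label{W}
W_j[\omega]=\frac1{m_j}\int\!\rmd x\,\omega_j\,\nabla^\perp h_j\,.
\end{equation}

\subsection{The reduced system}

Let $\mc A$ be the Banach algebra of series $f(w)=\sum_{n\ge0}f_nw^n$ with norm $\|f\|=\sum 2^n|f_n|$. Let $\mc A_n$ be the subspace of series starting with $w^n$. For small $b\in\mc A_3$, let $f^b$ be the dilation and translation of $w+b(w)$ such that $f^b(B)$ has area $\pi$ and barycenter $0$. Then $f^b=w+b+O(\|b\|^2)$ depends smoothly on $b$, and is bi-Lipschitz on $B_{3/2}$.

We call $S=(b_1,b_2)$ in case (a), and $S=(c_1,b_1,b_2)$ in case (b), the \emph{shape}. A pair $(q,S)$ determines
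\[
\Phi_j=c_j+\eps_jf^{b_j}\,,\qquad \hat D_j=\Phi_j(B)\,,\qquad\hat\omega=\one_{\hat D_1}+\one_{\hat D_2}\,,
\]
and the corresponding $\hat\psi$, $\hat u$, $\hat h_j$.

If the shape is a given function of $q$, we write $\hat\omega=\hat\omega_q$. The \emph{reduced system} $\dot q=W(q)$ is then defined by $\dot c_j=W_j[\hat\omega_q]$ for the far patches. We denote by $\mc V=W\cdot\nabla_q$ the derivative along it, and set
\[
V_j=\mc Vc_j\,,\qquad v=(\mc V\Phi_j)\circ\Phi_j^{-1}\,.
\]
Functions of $(q,x)$ are differentiated in $q$ at fixed $x$. The next proposition, proved in Appendix \ref{app:b}, says that $S(q)$ can be chosen so that the reduced system solves the Euler equations up to a very small error.

\begin{proposition}
\label{prop:1}
There is a smooth map $q\mapsto S(q)$, defined for $r$ large and $|\delta|\le1$, with the following properties for $q\in\mc T$.
\begin{itemize}
\item[(1)] $S=S_*+O(r^{-1})$ and $\nabla_qS=O(r^{-2})$. In $S_*$, $b_j=0$ for the far patches. In case (b), the near patch $D_*=\Phi_*(B)$ of $S_*$ has $c_1=p+O(\eps)$ and $b_1=O(\eps)$, and $\psi_*=\int_{D_*}\!\rmd y\,G(\cdot,y)$ is constant on $\partial D_*$.
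\item[(2)] For some $a\ne0$, with $a=i\eps^2\bar\tau/2$ in case (a), the reduced system reads
\[
\dot z=\frac a{\bar z^k}+O(r^{-k-1})\,,\qquad\text{and in case (a)}\quad\dot\delta=\frac{i\eps^2\bar\delta}{4\bar z^2}+O(r^{-4})\,.
\]
\item[(3)] $|(\hat u-v)\cdot n|\le Cr^{-14}$ on $\partial\hat D_j$, where $n$ is the outer normal.
\item[(4)] There is a harmonic function $\chi$ on each $\Phi_j(B_{3/2})$, smooth in $q$ and equal to $\hat\psi$ on $\partial\hat D_j$. Up to a constant, $\chi=\Im(\overline V_jx)+\tilde\chi$, with
\[
\|\tilde\chi\|_{C^2}\le Cr^{-k-2}\,,\qquad|\nabla_q\tilde\chi|\le Cr^{-3}\,.
\]
For the near patch, $|\nabla_qV_1|\le Cr^{-3}$.
\item[(5)] The function $\phi=\hat\psi-\chi$ satisfies $\phi(\Phi_j(w))=\eps_j^2\varphi(b_j,w)$. Here $\varphi$ is $C^1$ in $w$ and vanishes for $|w|=1$. It is smooth in $(b,w)$ on each of the closed regions $|w|\le1$ and $1\le|w|\le3/2$, and $\varphi(0,w)=(1-|w|^2)/4$ in the first.
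\end{itemize}
\end{proposition}

By (1) and (2), on $\mc T$,
\begin{equation}
\label{slow}
|W|+|V_j|\le Cr^{-k}\,,\qquad\|\mc VS\|\le Cr^{-k-2}\,.
\end{equation}
In particular $|V_1|\le Cr^{-k-2}$ for the near patch.

For a true solution $\omega=\one_{D_1(t)}+\one_{D_2(t)}$, we define $q(t)$ by taking for $c_j$ the barycenters of the far patches.

\begin{theorem}
\label{thm:2}
There are $R_0,C>0$ and $\theta_0\in\bb R$ such that, for each $R>R_0$, there is a solution $\omega=\one_{D_1(t)}+\one_{D_2(t)}$ on an interval $[0,t_R]$ with $r(t_R)=R$ and, for all $t\in[0,t_R]$,
\begin{gather*}
q(t)\in\mc T\,,\qquad\big|z(t)-\big((k+1)|a|t\big)^{1/(k+1)}e^{i\theta_0}\big|\le C\,,\\
D_j(t)\subset\Phi_j(B_{3/2})\,,\qquad\|\omega(t)-\hat\omega_{q(t)}\|_{L^1}\le Cr(t)^{-10}\,.
\end{gather*}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:1}}

Let $R\to\infty$ in Theorem \ref{thm:2}, so that $t_R\to\infty$. The initial data take values in $[0,1]$ and have a common compact support in $\Omega$. The curves $q(\cdot)$ are uniformly Lipschitz. Along a subsequence, the data converge weakly-$*$ and the curves converge locally uniformly.

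The limit $\omega$ solves \eqref{euler} and satisfies $0\le\omega\le1$. For all $t\ge0$ it is supported in the closures of the sets $\Phi_j(B_{3/2})$, with mass $m_j$ in the $j$th one. The bounds on $z(t)$, on $\delta(t)$ and on the $L^1$ norm pass to the limit. Finally, $\int\omega(1-\omega)$ is constant in time and does not exceed $\|\omega(t)-\hat\omega_{q(t)}\|_{L^1}$, which tends to zero. Hence $\omega$ takes only the values $0$ and $1$.

The theorem follows with $e=e^{i\theta_0}$. In case (a) we have $4|a|=m|\tau|/\pi$, and in case (b) we take $K=3|a|$. \qed

\section{Proof of Theorem \ref{thm:2}}
\label{sec:3}

Given a small $\sigma>0$, we say that a solution is \emph{localized} at time $t$ if $q(t)\in\mc T$ and
\[
\partial D_j(t)\subset\mc U_j:=\Phi_j\big(\{w\colon\big||w|-1\big|\le\sigma\}\big)\,,\qquad j=1,2\,.
\]
Since $D_j$ and $\hat D_j$ have the same area, the difference
\[
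\eta=\omega-\hat\omega_q=\eta_1+\eta_2
\]
is then supported in $\mc U_1\cup\mc U_2$. Moreover,
\begin{equation}
\label{orth}
\int\!\rmd x\,\eta_j=0\quad\text{for }j=1,2\,,\qquad\int\!\rmd x\,x\,\eta_j=0\quad\text{for the far patches.}
\end{equation}
We write $\|\eta\|_1$ for the $L^1$ norm, $\psi_\eta=\psi-\hat\psi=\int\!\rmd y\,G(\cdot,y)\eta(y)$, and $u_\eta=\nabla^\perp\psi_\eta$.

By item (5) of Proposition \ref{prop:1}, in $\mc U_j$ the function $|\phi|$ is comparable with the distance from $\partial\hat D_j$. It satisfies $\phi>0$ inside $\hat D_j$ and $\phi<0$ outside, so that $\phi\eta\le0$. The role of the moment of inertia is played by
\[
A=\int\!\rmd x\,|\phi|\,|\eta|\,,
\]
and we control it through
\begin{equation}
\label{E}
\mc E=E(\hat\omega_q)-E(\omega)+\int\!\rmd x\,\chi\,\eta=A-\frac12\iint\!\rmd x\,\rmd y\,G(x,y)\,\eta(x)\,\eta(y)\,.
\end{equation}
The second expression follows by expanding the quadratic functional $E$ around $\hat\omega_q$.

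\begin{lemma}
\label{lem:1}
Let $\Theta=\mc V\phi+\nabla^\perp\chi\cdot\nabla\phi$. For a localized solution, in $\mc U_1\cup\mc U_2$,
\[
|\dot q-W(q)|\le Cr^{-2}\|\eta\|_1\,,\qquad|u_\eta|\le C\|\eta\|_1^{1/2}\,,\qquad|\Theta|\le Cr^{-k-2}|\phi|+Cr^{-14}\,.
\]
\end{lemma}

\begin{proof}
In $U_j$ we have $\psi_\eta=\Gamma*\eta_j+h_j^\eta$, with $h_j^\eta=\sum_l\int\!\rmd y\,G_{jl}(\cdot,y)\eta_l(y)$. By \eqref{reg} and \eqref{orth},
\begin{equation}
\label{heta}
|\nabla h_j^\eta|\le Cr^{-2}\|\eta\|_1\ \text{ (far patch)}\,,\qquad|\nabla h_1^\eta|\le C\|\eta\|_1\ \text{ (near patch)}\,.
\end{equation}
By \eqref{W},
\[
m_j\big(W_j[\omega]-W_j[\hat\omega]\big)=\int\!\rmd x\,\eta_j\nabla^\perp\hat h_j+\int\!\rmd x\,\omega_j\nabla^\perp h_j^\eta\,.
\]
The first bound follows from \eqref{reg}, \eqref{orth} and \eqref{heta}.

Since $|\eta|\le1$, $|\nabla\Gamma*\eta_j|$ is at most the integral of $(2\pi|y|)^{-1}$ over the disk of area $\|\eta\|_1$ centered at the origin. This gives the second bound.

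For the third, write
\[
\Theta=(\mc V\phi+v\cdot\nabla\phi)+(\nabla^\perp\chi-v)\cdot\nabla\phi\,.
\]
Composed with $\Phi_j$, the first term equals $\eps_j^2\,\partial_b\varphi\,\mc Vb_j$. It vanishes on $\partial\hat D_j$, and has Lipschitz constant $O(r^{-k-2})$ by \eqref{slow}. In the second term, $\nabla\phi$ is Lipschitz, and both $\nabla^\perp\chi$ and $v$ equal $V_j+O(r^{-k-2})$ in $C^1$. So this term also has Lipschitz constant $O(r^{-k-2})$. On $\partial\hat D_j$ it equals $-|\nabla\phi|\,(\hat u-v)\cdot n=O(r^{-14})$, because $\chi=\hat\psi$ there.
\end{proof}

We next show that the energy controls $A$. For $\mu\in L^2(0,2\pi)$, with Fourier coefficients $\mu^{(n)}$ and $\mu^{(0)}=0$, let
\begin{equation}
\label{Q0}
\begin{split}
\mc Q_0(\mu)&=\frac12\int\!\rmd\theta\,\mu^2-\iint\!\rmd\theta\,\rmd\theta'\,\Gamma(e^{i\theta}-e^{i\theta'})\,\mu(\theta)\mu(\theta')\\
&=\pi\sum_{n\ne0}\Big(1-\frac1{|n|}\Big)|\mu^{(n)}|^2\ge\frac14\|\mu\|_2^2-\pi|\mu^{(1)}|^2\,.
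\end{split}
\end{equation}
In case (b), let $\kappa_*(\theta)=|\nabla\psi_*(\Phi_*(e^{i\theta}))|/|\Phi_*'(e^{i\theta})|$ and
\[
\mc Q_*(\mu)=\int\!\rmd\theta\,\kappa_*\mu^2-\iint\!\rmd\theta\,\rmd\theta'\,G\big(\Phi_*(e^{i\theta}),\Phi_*(e^{i\theta'})\big)\,\mu(\theta)\mu(\theta')\,.
\]
The following lemma is proved in Appendix \ref{app:b}.

\begin{lemma}
\label{lem:2}
In case (b), for each small $m$ there is $c>0$ such that $\mc Q_*(\mu)\ge c\|\mu\|_2^2$ for all $\mu$ with zero mean.
\end{lemma}

\begin{lemma}
\label{lem:3}
If $\sigma$ is small and $R_0$ is large, any localized solution satisfies $\|\eta\|_1^2\le CA$ and $A\le C\mc E$.
\end{lemma}

\begin{proof}
In $\mc U_j$ write $x=\Phi_j(\rho e^{i\theta})$ and $\xi=\int_1^\rho\rmd\rho'\,\rho'|\Phi_j'(\rho'e^{i\theta})|^2$, so that $\rmd x=\rmd\xi\,\rmd\theta$. Let $\mu_j^\pm(\theta)$ be the integral of $|\eta_j|$ over $\pm\xi>0$. Put
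\[
\mu_j=\mu_j^+-\mu_j^-=\int\!\rmd\xi\,\eta_j\,,\qquad\nu_j=\mu_j^++\mu_j^-\,.
\]
Let $\kappa_j=1/2$ for a far patch and $\kappa_1=\kappa_*$ for the near one. By items (1) and (5) of Proposition \ref{prop:1},
\[
|\phi|=\kappa_j|\xi|\,\big(1+O(\sigma+r^{-1})\big)\,.
\]
Since $|\eta|\le1$, we have $2\int\!\rmd\xi\,|\xi||\eta_j|\ge(\mu_j^+)^2+(\mu_j^-)^2\ge\max\{\mu_j^2,\nu_j^2/2\}$. Hence
\begin{equation}
\label{bath}
J:=\sum_j\int\!\rmd\theta\,\kappa_j\mu_j^2\le2A\big(1+C(\sigma+r^{-1})\big)\,,\qquad\sum_j\|\nu_j\|_2^2\le CA\,.
\end{equation}
The second inequality gives $\|\eta\|_1^2\le CA$.

Consider the double integral in \eqref{E}. By \eqref{reg} and \eqref{orth}, the interaction between the two patches is $O(r^{-2}A)$. So is the contribution of $\gamma$ for a far patch. What remains is, for each $j$, an integral with kernel $\Gamma(w-w')$, plus a constant which drops out, plus a smooth function of $w=\rho e^{i\theta}$ and $w'=\rho'e^{i\theta'}$. In this kernel we replace $S$ by $S_*$, and $\rho,\rho'$ by $1$. Since $|w-w'|^2=(\rho-\rho')^2+\rho\rho'|e^{i\theta}-e^{i\theta'}|^2$, the kernel changes by at most
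\[
C(\sigma+r^{-1})+C\log\Big(1+\frac\sigma{|e^{i\theta}-e^{i\theta'}|}\Big)\,.
\]
The integral of this expression in $\theta'$ is $O(\beta)$, where $\beta=\sigma|\log\sigma|+r^{-1}$. By Schur's test and \eqref{bath},
\[
\iint\!\rmd x\,\rmd y\,G(x,y)\,\eta(x)\,\eta(y)=J-\sum_j\mc Q_j(\mu_j)+O(\beta A)\,,
\]
where $\mc Q_j=\mc Q_0$ for a far patch and $\mc Q_1=\mc Q_*$ for the near one.

By \eqref{orth}, each $\mu_j$ has zero mean, and $|\mu_j^{(1)}|\le C\beta\|\nu_j\|_2$ for the far patches. So \eqref{Q0} and Lemma \ref{lem:2} give $\sum_j\mc Q_j(\mu_j)\ge c_0J-C\beta A$ for some $c_0\in(0,1)$. Therefore
\[
2\mc E\ge2A-(1-c_0)J-C\beta A\ge(2c_0-C\beta)A\,,
\]
and it suffices to take $\beta$ small.
\end{proof}

From now on $\sigma$ is fixed.

\begin{proposition}
\label{prop:2}
As long as the solution is localized,
\[
|\dot{\mc E}|\le Cr^{-k-2}\mc E+Cr^{-14}\sqrt{\mc E}\,.
\]
\end{proposition}

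\begin{proof}
We differentiate the first expression in \eqref{E}, recalling that $E(\omega)$ is constant. When $q$ varies, the motion of $\partial\hat D_j$ contributes a boundary integral of $\hat\psi-\chi$, which is zero. Hence
\[
\dot{\mc E}=\dot q\cdot\int\!\rmd x\,\eta\,\nabla_q\chi+\int\!\rmd x\,\omega\,u\cdot\nabla\chi\,.
\]
For a far patch, the affine part of $\chi$ does not contribute to the first integral, by \eqref{orth}. So item (4) of Proposition \ref{prop:1} bounds this integral by $Cr^{-3}\|\eta\|_1$. By Lemma \ref{lem:1}, replacing $\dot q$ by $W$ costs $Cr^{-5}\|\eta\|_1^2$. Since $k+2\le5$,
\[
\dot{\mc E}=\int\!\rmd x\,\eta\,\mc V\chi+I_1+I_2+I_3+I_4+O(r^{-k-2}\|\eta\|_1^2)\,,
\]
where
\[
I_1=\int\hat\omega\,\hat u\cdot\nabla\chi\,,\quad I_2=\int\eta\,\hat u\cdot\nabla\chi\,,\quad I_3=\int\hat\omega\,u_\eta\cdot\nabla\chi\,,\quad I_4=\int\eta\,u_\eta\cdot\nabla\chi\,.
\]

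We denote by $\oint$ the counterclockwise integral over $\partial\hat D_1\cup\partial\hat D_2$, along which $\hat u\cdot n\,\rmd s=\rmd\hat\psi=\rmd\chi$. By the divergence theorem, $I_1=\oint\chi\,\rmd\chi=0$. Since $\hat\psi=\phi+\chi$,
\[
I_2=-\int\!\rmd x\,\eta\,\nabla^\perp\chi\cdot\nabla\phi\,.
\]
Next,
\[
I_3=\oint\chi\,\rmd\psi_\eta=-\oint\psi_\eta\,\hat u\cdot n\,\rmd s=-\oint\psi_\eta\,v\cdot n\,\rmd s+O(r^{-14}\|\eta\|_1)\,.
\]
Here we used item (3) of Proposition \ref{prop:1}, and two further facts: $(\hat u-v)\cdot n$ has zero integral on each $\partial\hat D_j$, and, up to a constant, $\psi_\eta$ has norm $O(\|\eta\|_1)$ in $L^1(\partial\hat D_j)$. By the symmetry of $G$, the last boundary integral equals $\int\eta\,\mc V\hat\psi$. The terms linear in $\eta$ thus add up to
\[
-\int\!\rmd x\,\eta\,\Theta+O(r^{-14}\|\eta\|_1)=O(r^{-k-2}A+r^{-14}\|\eta\|_1)\,,
\]
by Lemma \ref{lem:1}.

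In $I_4$ we split $\psi_\eta=\Gamma*\eta_j+h_j^\eta$. By antisymmetry, the first part gives
\[
\frac12\iint\!\rmd x\,\rmd y\,\nabla^\perp\Gamma(x-y)\cdot[\nabla\chi(x)-\nabla\chi(y)]\,\eta_j(x)\,\eta_j(y)=O(r^{-k-2}\|\eta\|_1^2)\,.
\]
The second part has the same bound by \eqref{heta}, because $|\nabla\chi|\le Cr^{-k}$ on a far patch and $|\nabla\chi|\le Cr^{-k-2}$ on the near one. We conclude by Lemma \ref{lem:3}.
\end{proof}

The last ingredient is the motion of the fluid particles on the boundary of the patches.

\begin{lemma}
\label{lem:4}
Let $x(t)\in\partial D_j(t)$ be a trajectory of $u$. As long as the solution is localized,
\[
\Big|\frac{\rmd}{\rmd t}\phi(x(t))\Big|\le Cr^{-k-2}|\phi(x(t))|+Cr^{-14}+C\|\eta\|_1^{1/2}\,.
\]
\end{lemma}

\begin{proof}
Since $\hat u\cdot\nabla\phi=\nabla^\perp\chi\cdot\nabla\phi$, the derivative equals
\[
\Theta+(\dot q-W)\cdot\nabla_q\phi+u_\eta\cdot\nabla\phi\,.
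\]
Both $\nabla_q\phi$ and $\nabla\phi$ are bounded, so the claim follows from Lemma \ref{lem:1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $\theta_0$ such that $ae^{i(k-1)\theta_0}=|a|$, and write $z=re^{i(\theta_0+\vartheta)}$. In case (a), choose $\theta_1$ such that $e^{2i\theta_1}=ie^{2i\theta_0}$, and write
\[
\delta=e^{i\theta_1}(y_1+iy_2)/r\,.
\]
In case (b), all statements about $y,y_1,y_2$ are to be ignored.

Given $R>R_0$ and $y\in[-1,1]$, take at time $0$ the datum $\hat\omega_q$ with $r=R$, $\vartheta=0$ and $(y_1,y_2)=(0,y)$. We solve \eqref{euler} for negative times. Let $I$ be the largest interval ending at $0$ on which the solution is localized and
\begin{equation}
\label{boot}
\|\eta\|_1\le r^{-2}\,,\qquad|\vartheta|\le\pi/12\,,\qquad|y_1|\le1\,,\qquad|y_2|\le2\,.
\end{equation}

On $I$, Lemma \ref{lem:1} gives $\dot q=W+O(r^{-4})$. So the equations in item (2) of Proposition \ref{prop:1} hold for the true barycenters. In particular,
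\begin{equation}
\label{polar}
\dot r+ir\dot\vartheta=|a|\,r^{-k}e^{i(k-1)\vartheta}+O(r^{-k-1})\,.
\end{equation}
For $R_0$ large, $\dot r\ge|a|r^{-k}/2$. Hence $I$ is bounded, and we can use $r\le R$ as the independent variable. By \eqref{polar},
\[
\frac{\rmd\vartheta}{\rmd r}=\frac{\tan((k-1)\vartheta)}r+O(r^{-2})\,.
\]
The first term has the sign of $\vartheta$, and $\vartheta=0$ at $r=R$. Therefore $|\vartheta|\le C/r$.

By Proposition \ref{prop:2} and $k\le3$,
\[
\Big|\frac{\rmd\mc E}{\rmd r}\Big|\le Cr^{-2}\mc E+Cr^{-11}\sqrt{\mc E}\,.
\]
Since $\mc E=0$ at $r=R$, Gronwall's lemma and Lemma \ref{lem:3} give
\[
\|\eta\|_1\le C\sqrt{\mc E}\le Cr^{-10}\,.
\]
Then, by Lemma \ref{lem:4}, each boundary particle satisfies $|\rmd\phi/\rmd r|\le Cr^{-2}|\phi|+Cr^{-2}$, with $\phi=0$ at $r=R$. Hence $|\phi|\le C/r$ on $\partial D_j(t)$. For $R_0$ large, these boundaries stay in the interior of $\mc U_j$.

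In case (a), the equation for $\delta$ and the bound on $\vartheta$ give
\begin{equation}
\label{y}
\dot y_1=\frac{\eps^2}{4r^2}\,y_1+O(r^{-3})\,,\qquad\dot y_2=-\frac{\eps^2}{4r^2}\,y_2+O(r^{-3})\,.
\end{equation}
Going backward in time, $|y_1|$ therefore never reaches $1$, while $|y_2|$ increases strictly whenever $|y_2|\ge1$. Note also that $|\delta|\le\sqrt5/r<3/r$.

We now fix $R_0$ large. We have shown that, at the left endpoint of $I$, either $r=R_0$ or $|y_2|=2$. In case (b) only the first alternative exists. In case (a), let $Y_\pm$ be the set of $y\in[-1,1]$ such that $\pm y_2>1$ somewhere on $I$. By \eqref{y}, these sets are disjoint and $\pm1\in Y_\pm$. They are open in $[-1,1]$, because the barycenters depend continuously on $y$ and $I$ can end only in the two ways just described. So some $y$ belongs to neither. For this $y$, the interval $I$ ends with $r=R_0$.

Finally, shift the time so that $I=[0,t_R]$. By \eqref{polar} and $|\vartheta|\le C/r$, we have $z=re^{i\theta_0}+O(1)$ and
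\[
\frac{\rmd}{\rmd t}r^{k+1}=(k+1)|a|\,\big(1+O(r^{-1})\big)\,.
\]
Hence $(k+1)|a|t=r^{k+1}+O(r^k)$, with a constant independent of $R$. This is the required bound on $z(t)$.
\end{proof}

\section{Related problems}
\label{sec:4}

\subsection{The circulation and the shape of the obstacle}

In Theorem \ref{thm:1} a fixed fraction of the vorticity goes to infinity, and this requires hypotheses of both kinds that we have made. Outside a disk centered at the origin, $\int|x|^2\omega$ is conserved, so no such escape occurs.

For any obstacle, the energy bounds the logarithmic moment $\int g\omega$ when $\alpha<0$ or $\alpha>m$, as in \cite{ILL}. Indeed, $G\ge0$ gives $E\ge-\alpha\int g\omega$, while
\[
G(x,y)\le g(x)+g(y)+\frac1{2\pi}\log\frac2{|T(x)-T(y)|}
\]
gives $E\le C+(m-\alpha)\int g\omega$. Case (b) shows that this moment can be unbounded for every value of $\alpha/m$ in $(0,1)$.

\subsection{The optimal exponent and the whole plane}

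We do not know whether an exponent larger than $1/3$ occurs in some exterior domain. Nor do we know whether a vanishing amount of vorticity can reach infinity when $\alpha\notin(0,m)$. The latter question is close to the problem of finding a single patch with unbounded diameter in the whole plane, recalled in \cite{FGL}. Our construction needs a negative circulation around the obstacle, and does not solve that problem.

\appendix

\section{Examples of obstacles}
\label{app:a}

The inverse of $T$ has the expansion $w-\tau/w+\cdots$. Thus $\tau\ne0$ for every non-circular ellipse. Adding a small multiple of $1/w$ to $T^{-1}$ gives a nearby smooth obstacle with a different $\tau$. So the condition $\tau\ne0$ is dense as well as open.

The hypothesis on $\mc H$ in case (b) is invariant under similarities, so we may disregard the normalization of $T$. Take a sequence of smooth horseshoe shaped obstacles, disjoint from $B$ and all containing one fixed disk $B'$. Assume that the closure of the $n$th obstacle covers $\partial B$ except for an arc $J_n$ whose length tends to zero.

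Let $G_n$ and $G_B$ be the Green functions of the exterior of the $n$th obstacle and of $B$. For $y\in B_{1/2}$, the function $G_n(\cdot,y)-G_B(\cdot,y)$ is harmonic in $B$ and vanishes on $\partial B\setminus J_n$. On $J_n$ it lies between $0$ and the Green function of the exterior of $B'$. Hence $G_n-G_B\to0$ uniformly on $B_{1/2}\times B_{1/2}$. As this difference is harmonic in each variable, its derivatives also converge locally.

Therefore the Robin functions converge to $\frac1{2\pi}\log(1-|x|^2)$ in $C^2$ near the origin. For $n$ large they have a non-degenerate local maximum.

\section{Proof of some technical results}
\label{app:b}

\begin{proof}[Proof of Proposition \ref{prop:1}]
We proceed in five steps. Additive constants in stream functions are ignored.

\smallskip\noindent\emph{Step 1: the field of one patch.}
Let $f=f^b$. For $|w|=1$ we have $|w-w'|=|1-\overline{w'}w|$. Hence, on the unit circle,
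\[
(\Gamma*\one_{f(B)})(f(w))=\Re\mc N(w)\,,\qquad\mc N=\mc N_0+\mc N_1\,,
\]
where, $\rmd w'$ being the area element,
\begin{align*}
\mc N_0(w)&=-\frac1{2\pi}\int_B\!\rmd w'\,|f'(w')|^2\log(1-\overline{w'}w)=\sum_{n\ge1}\frac{w^n}{2n}\sum_{l\ge1}l\,f_{l+n}\overline{f_l}\,,\\
\mc N_1(w)&=-\frac1{2\pi}\int_B\!\rmd w'\,|f'(w')|^2\log\frac{f(w)-f(w')}{w-w'}\,.
\end{align*}
The series shows that $\mc N_0$ is a bounded quadratic map of $\mc A$ into itself. Taking the divided difference at a point $w'\in B$ is a linear map of norm at most $1$ on $\mc A$, and it sends $w$ to $1$. So $b\mapsto\mc N$ is smooth near $0$, with values in $\mc A$. Its derivative at $0$ is
\begin{equation}
\label{DN}
b\mapsto-\frac12\sum_{n\ge2}\Big(1-\frac1n\Big)b_{n+1}w^n\,,
\end{equation}
where $b_{n+1}$ here denotes a coefficient of $b$. This is an isomorphism of $\mc A_3$ onto $\mc A_2$.

When $b$ moves with velocity $\dot b$, the flux of $\partial f(B)$ per unit angle is $\Re(\overline{\dot f}\,wf')$. It has zero mean, since the area is fixed. So it equals $\partial_\theta\Re(\Lambda(b)\dot b)$, where $\Lambda(b)\dot b\in\mc A_1$ has $n$th coefficient
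\[
\frac1{in}\sum_{l\ge0}\Big[(l+n)f_{l+n}\overline{\dot f_l}+l\,\overline{f_l}\,\dot f_{l+n}\Big]\,.
\]
This expression is bounded and bilinear in $(f,\dot f)$, so $\Lambda$ is smooth. The flux due to a translation with velocity $V$ is $\partial_\theta\Im(\overline Vf)$.

\smallskip\noindent\emph{Step 2: the external field.}
Let $\zeta=1/z$ and $s=\delta/z$, with $s$ absent in case (b). We use \eqref{h}, write the integrals over the patches as integrals over $B$, and note that $1/(c_j+\eps_j\xi)$ is holomorphic in $(\zeta,s,\xi)$ for a far patch. It follows that $\hat h_j(c_j+\eps_j\xi)=\Re H_j(\xi)$, where $H_j\in H^\infty(B_4)$ depends smoothly on $(S,\zeta,s)$ near $\zeta=s=0$. At $\zeta=0$ it vanishes for a far patch. Thus, on the unit circle,
\[
\hat\psi\circ\Phi_j=\Re\Psi_j\,,\qquad\Psi_j=\eps_j^2\mc N(b_j)+H_j\circ f^{b_j}\in\mc A\,.
\]
Both $\Psi_j$ and $W_j=W_j[\hat\omega]$ are smooth in $(S,\zeta,s)$. For a far patch, $W_j=0$ at $\zeta=0$.

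Let $\Pi$ be the projection of $\mc A$ onto $\mc A_2$. We aim to solve approximately the system
\begin{equation}
\label{inv}
\begin{aligned}
\eps_j^{-2}\,\Pi\big(\Psi_j+i\overline W_j\Phi_j\big)&=\Pi\Lambda(b_j)\mc Vb_j\,,\qquad j=1,2\,,\\
\eps^{-2}W_1&=\eps^{-2}\mc Vc_1\qquad\text{(in case (b) only).}
\end{aligned}
\end{equation}
We abbreviate it as $\mc F(S,\zeta,s)=\mc M(S)\mc VS$.

\smallskip\noindent\emph{Step 3: the limit shape.}
At $\zeta=0$ the map $\mc F$ does not depend on $s$, and its component for a far patch is $\Pi\mc N(b_j)$. In case (a), \eqref{DN} shows that $S_*=0$ is a zero of $\mc F$ with invertible derivative.

In case (b), $\mc F(\cdot,0)$ is also smooth in $\eps$ at $\eps=0$, because $\hat h_1$ carries a factor $\eps^2$. At $\eps=0$ its components are
\[
\Pi\mc N(b_1)\,,\qquad\Pi\mc N(b_2)\,,\qquad\tfrac\pi2\nabla^\perp\mc H(c_1)\,.
\]
Since $p$ is non-degenerate, the implicit function theorem gives, for small $\eps$, a zero $S_*$ with invertible derivative. It has $c_1=p+O(\eps)$, $b_1=O(\eps)$ and $b_2=0$. We fix $\eps$.

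In both cases the equation $\mc F(S,\zeta,s)=Y$ has a smooth local solution $S=\mc S(Y,\zeta,s)$, with $\mc S(0,0,s)=S_*$.

\smallskip\noindent\emph{Step 4: iteration.}
Say that a smooth function of $(\zeta,s)$ has order $n$ if it is $O(|\zeta|^n)$. Since
\[
\partial_z=-\zeta^2\partial_\zeta-s\zeta\partial_s\,,\qquad\partial_\delta=\zeta\partial_s\,,
\]
the operator $\nabla_q$ raises the order by one. As $W$ has order one, $\mc V$ raises it by two. Define
\[
S^0=\mc S(0,\zeta,s)\,,\qquad Y^n=\mc M(S^n)\mc V_nS^n\,,\qquad S^{n+1}=\mc S(Y^n,\zeta,s)\,,
\]
where $\mc V_n$ is computed with the shape $S^n$. Then $S^n-S_*$ has order $1$, and $Y^n$ and $S^1-S^0$ have order $3$.

If $S^{n+1}-S^n$ has order $d$, then $Y^{n+1}-Y^n$ has order $d+2$, and so does $S^{n+2}-S^{n+1}$. The error of $S^{n+1}$ in \eqref{inv} is $Y^n-Y^{n+1}$, which thus has order $2n+5$. We take $S=S^6$, so that the error has order at least $14$.

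It remains to control the mode $w^1$, which $\Pi$ discards. Let
\[
\mc R_j=\Psi_j+i\overline W_j\Phi_j-\eps_j^2\Lambda(b_j)\mc Vb_j=\rho_jw+\Pi\mc R_j\,.
\]
Then $\partial_\theta\Re\mc R_j$ is the difference of two fluxes through $\partial\hat D_j$. One is that of $\hat u$. The other is that of a translation with velocity $W_j$ combined with the change of shape. Both preserve the area and move the barycenter with velocity $W_j$. Hence
\[
\int\!\rmd\theta\,f^{b_j}(e^{i\theta})\,\partial_\theta\Re\mc R_j(e^{i\theta})=0\,.
\]
Since the coefficient of $w$ in $f^{b_j}$ is close to $1$, this gives $|\rho_j|\le C\|\Pi\mc R_j\|$. Moreover, $V_j-W_j$ vanishes for a far patch and has order $14$ for the near one. We conclude that, with $\tilde{\mc R}_j$ of order $14$ in $\mc A$,
\begin{equation}
\label{Psi}
\Psi_j=-i\overline V_j\Phi_j+\eps_j^2\Lambda(b_j)\mc Vb_j+\tilde{\mc R}_j\,.
\end{equation}

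\smallskip\noindent\emph{Step 5: conclusion.}
Items (1) and (3) follow from Step 4. In particular, \eqref{Psi} at $\zeta=0$ says that $\psi_*$ is constant on $\partial D_*$.

For item (2), recall that $\nabla^\perp\Re F=-i\overline{F'}$ for $F$ holomorphic. In case (b), \eqref{l1} and \eqref{h} give $W_2=i\overline P/\bar z^2+O(r^{-3})$, where
\[
P=\frac1{2\pi}\int_{D_*}\!\rmd x\,\Big(T(x)-\frac1{\overline{T(x)}}\Big)=\frac{\eps^2}2\Big(T(p)-\frac1{\overline{T(p)}}\Big)+O(\eps^3)\,.
\]
Since $|T(p)|>1$, we have $a=i\overline P\ne0$ for small $\eps$.

In case (a), we may replace both patches by points in \eqref{W} and \eqref{h}, with an error $O(r^{-4})$. Indeed, the kernels are harmonic with third derivatives $O(r^{-3})$, and the patches have barycenters $c_j$ and differ from disks by $O(r^{-1})$. Since $1/c_1+1/c_2=O(r^{-3})$ on $\mc T$, \eqref{l2} shows that $\ell_2$ also contributes $O(r^{-4})$. Therefore
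\[
i\,\overline{W_j}=\eps^2\Big(\frac1{2(c_j-c_{3-j})}-\frac1{4c_j}+\frac\tau{2c_j^3}\Big)+O(r^{-4})=\eps^2\Big(\frac\delta{4z^2}\pm\frac\tau{2z^3}\Big)+O(r^{-4})\,,
\]
with the upper sign for $j=1$. As $\dot z=(W_1-W_2)/2$ and $\dot\delta=(W_1+W_2)/2$, this is item (2). In particular, \eqref{slow} holds.

For item (4), define $\chi\circ\Phi_j=\Re\Psi_j$ on $B_{3/2}$, with the constant fixed by $\chi=\hat\psi$ on $\partial\hat D_j$. Then $\tilde\chi\circ\Phi_j$ is the real part of the last two terms in \eqref{Psi}. Their sum has order $3$, and is $O(r^{-k-2})$ on $\mc T$ by \eqref{slow}. For the near patch, $V_1=\mc Vc_1$ also has order $3$. The stated bounds follow.

Finally, the terms $H_j$ and $\mc N_1$ cancel in $\phi=\hat\psi-\chi$. With $f=f^b$, what is left is
\[
\varphi(b,w)=\begin{cases}\frac14\big(\mc P|f|^2-|f|^2\big)(w)&\text{if }|w|\le1\,,\\[2pt]
-\frac12\log|w|+\Re\big[\mc N_0(1/\bar w)-\mc N_0(w)\big]&\text{if }1\le|w|\le3/2\,,\end{cases}
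\]
where $\mc P$ denotes the harmonic extension from the unit circle. This function is $C^1$ because $\hat\psi$ is. Item (5) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2}]
Since $b_1=O(\eps)$ and $\gamma$ is smooth,
\[
\mc Q_*(\mu)=\mc Q_0(\mu)+O(\eps)\|\mu\|_2^2
\]
for $\mu$ with zero mean. For $d\in\bb R^2$, let $\mu_d=(d\cdot n)\,|\Phi_*'|$ be the flux of the translation by $d$. It satisfies $\int\!\rmd\theta\,\Phi_*\mu_d=m_1d$. So each $\mu$ with zero mean can be written as $\mu=\mu_d+\mu'$, where $\mu'$ is orthogonal to $1$ and to $\Phi_*$. Then $|\mu'^{(1)}|\le O(\eps)\|\mu'\|_2$, and by \eqref{Q0}, for small $\eps$,
\[
\mc Q_*(\mu')\ge\tfrac15\|\mu'\|_2^2\,.
\]

Let $\partial_d=d\cdot(\nabla_x+\nabla_y)$, which annihilates $\Gamma(x-y)$. Since $\psi_*$ is constant on $\partial D_*$, we have $\kappa_*\mu_d=-d\cdot\nabla\psi_*$ there. By the divergence theorem, for $x\in\partial D_*$,
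\[
\kappa_*\mu_d-\int\!\rmd\theta'\,G\big(x,\Phi_*(e^{i\theta'})\big)\,\mu_d(\theta')=-\int_{D_*}\!\rmd y\,\partial_d\gamma(x,y)=:-F_d(x)\,.
\]
The second derivatives of $F_d$ are $O(\eps^2)|d|$. So on $\partial D_*$ it differs from an affine function by $O(\eps^4)|d|$. For the bilinear form associated with $\mc Q_*$, this gives
\[
|\mc Q_*(\mu_d,\mu')|\le O(\eps^4)\,|d|\,\|\mu'\|_2\,.
\]
Moreover, by the symmetry of $\gamma$,
\begin{align*}
\mc Q_*(\mu_d)&=-\int_{D_*}\!\rmd x\,d\cdot\nabla F_d=-\frac12\iint_{D_*\times D_*}\!\rmd x\,\rmd y\,\partial_d^2\gamma\\
&=-\frac{\pi^2\eps^4}2\,d\cdot\nabla^2\mc H(p)\,d+O(\eps^5)|d|^2\,.
\end{align*}
As $\nabla^2\mc H(p)$ is negative definite, this is at least $c'\eps^4|d|^2$, with $c'>0$ independent of $\eps$. For small $\eps$ the mixed term is absorbed, and
\[
\mc Q_*(\mu)\ge\tfrac12c'\eps^4|d|^2+\tfrac1{10}\|\mu'\|_2^2\,.
\]
Since $\|\mu_d\|_2=O(\eps)|d|$, the lemma follows.
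\end{proof}

\end{document}
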